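\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[An operator realization of the formal model]
{An Operator Realization of the Formal Model of Berezin-Toeplitz Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Karabegov's symbols of differential operators on the powers $L^{\otimes N}$ of a quantum line bundle over a pseudo-K\"ahler manifold $M$ extend canonically to all operators with smooth kernels. For every $N$, the symbol of the Bergman projector is a measure on the zero section of $TM$. We prove that the formal model of Berezin-Toeplitz quantization is realized by operators modulo $O(N^{-\infty})$ if and only if $M$ is K\"ahler. The idempotent of the model is the first of an infinite sequence of idempotents, each with its own algebra of Toeplitz elements. If $M$ is a complete K\"ahler manifold of bounded curvature, these idempotents are the full asymptotic expansions of the symbols of the projectors onto the nearly holomorphic sections of $L^{\otimes N}$.
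\end{abstract}

\maketitle

\section{Introduction}

A star product on a Poisson manifold $M$ is an associative product
\[
 \phi\star\psi=\sum_{r\ge0}\nu^rC_r(\phi,\psi)
\]
on $C^\infty(M)((\nu))$, where the $C_r$ are bidifferential operators, $C_0(\phi,\psi)=\phi\psi$, and $C_1(\phi,\psi)-C_1(\psi,\phi)=i\{\phi,\psi\}$. Throughout, $V((\nu))$ stands for the Laurent series with coefficients in $V$ and finitely many negative powers. The notion goes back to \cite{BFFLS}, and the general existence theorems are in \cite{DWL}, \cite{F}, \cite{Ko}. On K\"ahler manifolds, Berezin's symbols \cite{Ber} lead to star products with separation of variables, which were classified in \cite{K96}.

The main analytic example comes from a quantum line bundle $L$ over a compact K\"ahler manifold of complex dimension $m$. Let $\Pi^{(N)}$ be the Bergman projector of $L^{\otimes N}$. A product of Toeplitz operators $T^{(N)}_f=\Pi^{(N)}f\Pi^{(N)}$ can be expanded in powers of $h=1/N$, and the expansion defines the Berezin-Toeplitz star product $\star'$ (see \cite{BMS}, \cite{Sch}). This product was identified in \cite{KS} by means of \cite{BS}.

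In \cite{K} Karabegov built a formal model of this construction. He assigned to the differential operators on $L^{\otimes N}$ symbols on $TM$, whose composition gives a star product $*$. On a space of formal generalized functions supported on the zero section $Z\subset TM$, the singular symbols, he defined a product $\bullet$ compatible with $*$ and an idempotent $\e$. His main theorem and its corollary say that the singular symbols of order zero, which are the Toeplitz elements defined by $\e$, form an algebra isomorphic to the star algebra of $\star'$. The relation of $\e$ to $\Pi^{(N)}$ remained an analogy. The introduction of \cite{K} leaves open how to give $\Pi^{(N)}$ a symbol, and suggests that such a symbol should tend to a generalized function supported on $Z$.

In this paper we solve that problem and extend the theorem to singular symbols of every order.

First, the symbol mapping extends to the operators with smooth kernels, uniquely up to a constant which is fixed by the trace (Theorem \ref{T:symbol}). No limit is needed to make the symbol of the Bergman projector singular: for every $N$ it equals
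\[
 (2\pi h)^{2m}\rho^{(N)}\delta_Z,
\]
where $\rho^{(N)}$ is the Bergman density. Singular symbols of higher order belong to operators on the spaces $\H_n$ of nearly holomorphic sections of degree at most $n$ in the sense of Shimura \cite{Sh}. On these operators the calculus is exact (Theorem \ref{T:exact}).

Second, $\bullet$ is, up to a constant, the only bilinear operation compatible with $*$ (Theorem \ref{T:unique}). Its derivation in \cite{K} assumed associativity, the existence of $\e$, and that certain operations are differential. We also construct idempotents $\e=\e_0,\e_1,\e_2,\ldots$ whose algebras of Toeplitz elements exhaust the singular symbols of finite order. The $n$-th algebra is locally the algebra of matrices of size $\binom{m+n}{n}$ over the Berezin-Toeplitz star algebra (Theorem \ref{T:idemp}). The result of \cite{K} is the case $n=0$.

Third, the model, including its smooth symbols of standard growth, is an algebra of operators modulo $O(h^\infty)$ exactly when the metric is positive definite (Theorem \ref{T:real}). Neither compactness nor completeness is needed for this. If $M$ is compact, or complete with bounded curvature, then $\e_n$ is realized by the orthogonal projector onto $\H_n$, and the Toeplitz elements by Toeplitz operators (Theorem \ref{T:proj}). In particular, we obtain a full off-diagonal expansion of the reproducing kernel of $\H_n$ and a Berezin-Toeplitz quantization on $\H_n$.

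The closest earlier analytic work is that of Charles \cite{Ch1}. He introduced, on compact manifolds, the algebra of kernels used in Section \ref{S:real}, with Taylor series along the diagonal as symbols. Our contribution at that point is to identify it with the algebra of \cite{K}, including the action of smooth symbols and the normalization. Related formal constructions appear in \cite{RT}, \cite{K17}, \cite{K19}. For $n=0$ the kernel asymptotics in Theorem \ref{T:proj} are known; see \cite{KS}, \cite{Ch1}, \cite{BBS}, and, for noncompact manifolds, \cite{MM}, \cite{ILMM}. For $n\ge1$ and a general K\"ahler metric they appear to be new. The operators defining $\H_n$ were studied in \cite{EP}, and Toeplitz operators on related spaces over the disc in \cite{EZ}. Expansions for polyanalytic functions of one variable, which are nearly holomorphic for the Gaussian weight, were considered in \cite{HH}. Quantization on higher Landau levels, which are defined by a spectral condition, was developed in \cite{Ch2} and \cite{Kor}. The Fock space calculus of principal parts in Section \ref{S:idemp} is familiar from \cite{MM} and \cite{Ch2}.

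\section{The formal model}\label{S:model}

This section recalls what we need from \cite{K}. Let $M$ be a connected pseudo-K\"ahler manifold of complex dimension $m$ with local potentials $\Phi$. Subscripts on potentials denote derivatives, so that the metric is $g_{k\bar l}=\Phi_{k\bar l}$. Put $g=|\det(g_{k\bar l})|$ and $dv=2^mg\,d\lambda$, where $d\lambda$ is the Lebesgue measure in a chart. Let $dv_x$ be the induced constant density on $T_xM$. Whenever operators are involved, we assume that $\Phi=-\log|e|^2$ for local holomorphic frames $e$ of a Hermitian holomorphic line bundle $L$. The formal statements do not require $L$.

The vector fields
\[
 D^k=g^{\bar lk}\p_{\bar l},\qquad X_p=\p_p-\Phi_{pk}D^k
\]
form the frame dual to $d\Phi_k,dz^p$, and therefore commute. Let $\P$ be the space of fibrewise polynomial functions on $TM$, with fibre coordinates $\eta,\bar\eta$. The rules
\[
 \hat\eta^k=-hD^k,\qquad \hat{\bar\eta}^l=g^{\bar lk}(h\p_k-\Phi_k),\qquad
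 \widehat{\eta^\alpha f\bar\eta^\beta}=\hat\eta^\alpha f\hat{\bar\eta}^\beta
\]
define a bijection of $\P$ onto the differential operators on $L^{\otimes N}$, under which conjugation corresponds to the adjoint. The resulting product $*_h$ is polynomial in $h$. With $h$ replaced by $\nu$, it is the restriction of a star product $*$ on $TM$ whose $r$-th bidifferential operator has order at most $r$ in each argument.

Let $\E$ be the space of fibrewise generalized functions of finite order supported on $Z$, and $\delta_Z\in\E$ the fibrewise delta function with respect to $dv_x$. Let $\J$ be the algebra of functions on the formal neighborhood of the zero section of $T^*M$. Locally its elements are power series in $\zeta_k,\bar\zeta_l$ with smooth coefficients. We use the transformation
\begin{equation}\label{E:four}
 \tilde A=(2\pi h)^{-m}\int_{T_xM}e^{-(\eta^k\zeta_k+\bar\eta^l\bar\zeta_l)/h}A\,dv_x .
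\end{equation}
Up to a constant factor, this is the Fourier transformation of \cite{K} with $\xi=i\zeta$, $\bar\xi=i\bar\zeta$. Its formal version identifies the singular symbols of \cite{K} with
\[
 \K=\J((\nu)).
\]
Thus $\K$ is a bimodule over $C^\infty(TM)((\nu))$, and we denote both actions by $*$. Let $\Xi_p$ be the symbol of $X_p$. By \cite[Section 5]{K},
\begin{equation}\label{E:left}
 f*A=S(f)A,\quad \eta^k*A=-\nu\frac{\p A}{\p\zeta_k},\quad
 \Xi_p*A=\Big(V_p+\frac{\Phi_p}{\nu}\Big)A,
\end{equation}
where $f\in C^\infty(M)$ and
\[
 S(f)=e^{\zeta_kD^k}f,\qquad
 V_p=\p_p-\Phi_{pk}\frac{\p}{\p\zeta_k}-g_{p\bar l}\frac{\p}{\p\bar\zeta_l}.
\]
The right action is obtained by conjugation. In particular, $A*f=T(f)A$ with $T(f)=\overline{S(\bar f)}$. The mapping $\phi\otimes\psi\mapsto S(\phi)T(\psi)$ extends to an isomorphism of the algebra of jets along the diagonal of $M\times M$ onto $\J$. We write $[K]\in\J$ for the image of the jet of $K(x,y)$. A function $f\in C^\infty(M)\subset\J$ corresponds to its almost analytic extension $f(x,\bar y)$.

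Let $\tilde\star$ be the star product with separation of variables on $M$ defined by the potentials
\[
 \tilde\Theta=-\Phi/\nu+\log g-m\log\nu .
\]
Let $\star'$ be its opposite, $\star$ its dual, and $B$ the formal Berezin transform of $\star$. Then $B(\phi\star'\psi)=B\phi\star B\psi$, and $B$ fixes holomorphic and antiholomorphic functions. For compact K\"ahler manifolds $\star'$ is the Berezin-Toeplitz product \cite{KS}, and we keep this name in general. Write the canonical trace density of $\star$ as $(2\pi\nu)^{-m}\e\,dv$ with $\e=1+O(\nu)$, and put $\Theta=\Phi/\nu+\log\e$. The description of this density in \cite{Tr} (see \cite[Section 2]{K}) gives
\begin{gather}
 \Theta_p\star f=\p_pf+\Theta_pf,\qquad f\star'\tilde\Theta_p=\p_pf+\tilde\Theta_pf,\label{E:pot}\\
 B\tilde\Theta_p=-\Theta_p,\qquad B\Big(\frac{d\tilde\Theta}{d\nu}\Big)=-\frac{d\Theta}{d\nu}.\label{E:dual}
\end{gather}
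Since $\tilde\Theta$ is real, so are $B$ and $\e$.

The associative product $\bullet$ on $\K$ is defined by
\begin{equation}\label{E:bullet}
 (\phi_1*\e*\psi_1)\bullet(\phi_2*\e*\psi_2)=\phi_1*\big(B(\psi_1\phi_2)\e\big)*\psi_2
\end{equation}
for functions $\phi_i,\psi_i$ on $M$, and is extended by the local formula in the Appendix of \cite{K}. Conjugation is an antiautomorphism of $\bullet$. Our normalization is the one chosen at the end of \cite[Section 6]{K}, with $2\pi\nu$ in place of $\nu$ in the leading terms of the trace densities. Theorem 1 of \cite{K} states that
\begin{equation}\label{E:K}
 (\phi\e)\bullet(\psi\e)=(\phi\star\psi)\e .
\end{equation}
Equivalently, the Toeplitz elements $\e\bullet(f*\e)=B(f)\e$ multiply according to $\star'$.

We fix real functions $f_i$, finite in number, which embed $M$ in a Euclidean space.

\section{Symbols of operators with smooth kernels}

In this section $N$ is fixed. Let $\P'$ be the space of $C^\infty(M)$-linear mappings $\P\to C^\infty(M)$, written as $P\mapsto\int PA\,dv_x$. Its elements are the smooth families of moment sequences on the fibres of $TM$. It contains $\E$, and (\ref{E:four}) is an isomorphism of $\P'$ onto $\J$.

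By \cite[Section 3]{K}, $*_h$-multiplication by an element of $\P$ is a series of differential operators. Their coefficients are fibrewise polynomials of bounded degree, their order along the base is bounded, and their order along the fibres tends to infinity. After integration by parts only finitely many terms contribute to each moment. Hence $\P'$ is a bimodule over $(\P,*_h)$, and the left action on $\J$ is given by (\ref{E:left}) with $\nu=h$.

We write an operator with a smooth kernel in holomorphic frames as
\[
 As(x)=\int K_A(x,y)s(y)e^{-N\Phi(y)}dv(y),
\]
and put $\rho_A(x)=K_A(x,x)e^{-N\Phi(x)}$.

\begin{theorem}\label{T:symbol}
There is a unique linear mapping $\sigma$ from the operators with smooth kernels to $\P'$ such that
\begin{gather}
 \sigma(\hat PA\hat Q)=P*_h\sigma(A)*_hQ\qquad(P,Q\in\P),\label{E:bimod}\\
 \rho_A(x)=(2\pi h)^{-2m}\int_{T_xM}\sigma(A)\,dv_x.\label{E:trace}
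\end{gather}
Condition (\ref{E:bimod}) alone determines $\sigma$ up to a constant factor. The transform of $\sigma(A)$ is
\begin{equation}\label{E:sigma}
 \tilde\sigma(A)=(2\pi h)^me^{-N\Phi}[K_A].
\end{equation}
\end{theorem}

{\it Proof.} A change of frame replaces $\Phi$ by $\Phi+a+\bar a$ with $a$ holomorphic and multiplies $K_A$ by $e^{N(a(x)+\bar a(y))}$. Since $S(a)=a$ and $T(\bar a)=\bar a$, formula (\ref{E:sigma}) is invariant. Setting $\zeta=\bar\zeta=0$ in it gives (\ref{E:trace}). For vector fields acting on the first variable we have
\begin{equation}\label{E:fields}
 [D^kK]=\frac{\p}{\p\zeta_k}[K],\qquad [X_pK]=V_p[K].
\end{equation}
Indeed, both sides are formal vector fields applied to $[K]$. They agree on the elements $z^k$, $\bar z^l$, $S(\Phi_k)=\Phi_k+\zeta_k$, and $T(\Phi_{\bar l})=\Phi_{\bar l}+\bar\zeta_l$, whose differentials form a coframe. Comparison with (\ref{E:left}) proves the left half of (\ref{E:bimod}) for the local generators $f,\eta^k,\Xi_p$. The right half follows from $\sigma(A^*)=\overline{\sigma(A)}$.

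Suppose that $\sigma'$ satisfies (\ref{E:bimod}). Let $\mathfrak m\subset\J$ be the ideal of series without constant term. A kernel vanishing to order $r$ on the diagonal is a finite sum of smooth kernels multiplied by $r$ factors of the form $f_i(x)-f_i(y)$. Therefore $\tilde\sigma'$ sends it to $\mathfrak m^r$. Since $\tilde\sigma$ is onto by Borel's lemma, $\tilde\sigma'=C\tilde\sigma$ for an operator $C$ on $\J$ preserving every $\mathfrak m^r$. This operator commutes with the multiplications by $S(\phi)T(\psi)$, and these elements span $\J$ modulo every $\mathfrak m^r$. Thus $C$ is the multiplication by $C1$. It also commutes with first order operators in $x$ and in $y$, so $C1$ is constant. \qed

\medskip
A section $s$ is {\it nearly holomorphic of degree at most $n$} if $D^\alpha s=0$ for $|\alpha|=n+1$. This condition is invariant, since the $D^k$ commute with holomorphic functions. Put $\p\Phi=(\Phi_1,\ldots,\Phi_m)$ and define local differential operators $\tau_\alpha$ by
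\[
 \tau s=\sum_{|\alpha|\le n}\frac{D^\alpha s}{\alpha!}(t-\p\Phi)^\alpha=\sum_{|\alpha|\le n}(\tau_\alpha s)\,t^\alpha,\qquad t\in\mathbb C^m.
\]
For every smooth $s$,
\begin{equation}\label{E:tau}
 s=\sum_{|\alpha|\le n}(\p\Phi)^\alpha\tau_\alpha s,\qquad
 D^k\tau s=\sum_{|\alpha|=n}\frac{D^kD^\alpha s}{\alpha!}(t-\p\Phi)^\alpha .
\end{equation}
Hence the nearly holomorphic sections are locally the polynomials in $\p\Phi$ with holomorphic coefficients. Let $\H_n$ be the space of square integrable ones of degree at most $n$. By ellipticity it is closed and has a smooth reproducing kernel. Let $\Pi_n$ be the orthogonal projector onto $\H_n$, so that $\Pi_0=\Pi^{(N)}$. Denote by $\E^{j,n}\subset\E$ the subspace of elements of order at most $j$ in $\eta$ and at most $n$ in $\bar\eta$.

\begin{theorem}\label{T:exact}
{\rm(a)} A bounded operator $A=\Pi_jA\Pi_n$ is determined by its symbol, which lies in $\E^{j,n}$. For $j=n=0$,
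\[
 \sigma(A)=(2\pi h)^{2m}\rho_A\,\delta_Z.
\]
{\rm(b)} If $A$ is a bounded nonnegative operator with a smooth kernel and $\sigma(A)\in\E^{n,n}$, then $A=\Pi_nA\Pi_n$. Thus $\Pi_n$ is the largest orthogonal projector with a symbol in $\E^{n,n}$.
\end{theorem}

{\it Proof.} (a) The kernel of $A$ is smooth, nearly holomorphic in $x$, and conjugate nearly holomorphic in $y$. By (\ref{E:fields}), $\tilde\sigma(A)$ has degree at most $j$ in $\zeta$ and at most $n$ in $\bar\zeta$, which means that $\sigma(A)\in\E^{j,n}$. For $j=n=0$ the coefficient of $\delta_Z$ is given by (\ref{E:trace}). Applying (\ref{E:tau}) in both variables, we express $K_A$ locally through functions holomorphic in $(x,\bar y)$ which are obtained from $K_A$ by differential operators. So the set where $K_A$ vanishes to infinite order is open and closed. If $\sigma(A)=0$, this set contains the diagonal, and $A=0$.

(b) For $|\alpha|=n+1$ the function $D^\alpha_x\bar D^\alpha_yK_A$ vanishes on the diagonal. The Cauchy-Schwarz inequality for a nonnegative kernel gives
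\[
 |D_x^\alpha K_A(x,y)|^2\le(D^\alpha_x\bar D^\alpha_yK_A)(x,x)\,K_A(y,y)=0.
\]
Hence $A=\Pi_nA$, and the claim follows because $A$ is self-adjoint. \qed

\medskip
{\it Remark.} By (a), composition of operators defines an associative product on a subspace of $\E$ for each $N$. Put $\e^{(N)}=(2\pi h)^m\rho_{\Pi_0}$. If $A=\Pi_0A\Pi_0$ has Berezin's covariant symbol $f=\rho_A/\rho_{\Pi_0}$, then $\tilde\sigma(A)=f\e^{(N)}$. This is an exact form of (\ref{E:K}). Likewise, for bounded functions,
\[
 \tilde\sigma(\phi_1\Pi_0\psi_1\,\phi_2\Pi_0\psi_2)=S(\phi_1)B^{(N)}(\psi_1\phi_2)T(\psi_2)\e^{(N)},
\]
where $B^{(N)}$ is the Berezin transform. This is an exact form of (\ref{E:bullet}). There is, however, no exact product on the symbols of the whole ideal generated by $\Pi_0$. If $\phi,\psi$ have disjoint compact supports and $A=\phi\Pi_0\psi\ne0$, then $\sigma(A)=0$ but $\sigma(AA^*)\ne0$.

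\section{Uniqueness of the product on the singular symbols}

Give degree one to $\eta,\bar\eta,\zeta,\bar\zeta$ and degree two to $\nu$. The {\it weight} of an element of $\K$ or of $C^\infty(TM)((\nu))$ is the lowest degree in its Taylor series along the zero section. The terms of that degree form its {\it principal part}. We call finite sums of elements $\nu^r\phi*\e*\psi$ {\it factorizable}. Every element of $\K$ is factorizable modulo elements of arbitrarily high weight.

\begin{lemma}\label{L:weight}
For $F\in C^\infty(TM)((\nu))$ and $A,A'\in\K$, the weight of each of $F*A$, $A*F$, and $A\bullet A'$ is at least the sum of the weights of the factors.
\end{lemma}

{\it Proof.} The term of $F*A$ with the factor $\nu^r$ has at most $r$ derivatives on each argument. Under (\ref{E:four}), $\eta$ becomes $-\nu\p/\p\zeta$ and $\p/\p\eta$ becomes $\zeta/\nu$. So a fibre variable raises the weight by one, and a derivative lowers it by at most one. This proves the claim for $*$. The coefficient of $\nu^r$ in $B$ has order at most $2r$. Its contribution to $A\bullet A'$, given in the Appendix of \cite{K}, consists of at most $2r$ differentiations followed by operations which do not lower the order of vanishing on the diagonal. \qed

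\medskip
The following property is stated in \cite{K} without a detailed proof.

\begin{lemma}\label{L:comp}
For $F\in C^\infty(TM)((\nu))$ and $A,A'\in\K$,
\begin{equation}\label{E:comp}
\begin{gathered}
 (F*A)\bullet A'=F*(A\bullet A'),\qquad (A*F)\bullet A'=A\bullet(F*A'),\\
 A\bullet(A'*F)=(A\bullet A')*F.
\end{gathered}
\end{equation}
\end{lemma}

{\it Proof.} The statement is local. By Lemma \ref{L:weight} we may take $A,A'$ factorizable and $F$ from a set of generators of $\P[\nu^{\pm1}]$. For functions on $M$ the identities are part of (\ref{E:bullet}). The symbol of $\p_p$ is
\begin{equation}\label{E:Y}
 Y_p=\Xi_p-\frac1\nu\Phi_{pk}*\eta^k=\frac1\nu\big(\Phi_p+g_{p\bar l}*\bar\eta^l\big)
 =\frac1\nu\bar\eta^l*g_{p\bar l}-\tilde\Theta_p.
\end{equation}
Hence $Y_p*(f\e)=(\Theta_p\star f)\e$ and $\e*Y_p=-\e*\tilde\Theta_p$. In view of conjugation, it remains to check the first identity for $F=\eta^k,Y_p$ and the second for $F=Y_p$. The commutators of these symbols with functions on $M$ are functions on $M$, so we may assume that $A=\e$ and $A'=f*\e$.

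Both sides of the first identity vanish for $F=\eta^k$. For $F=Y_p$ both equal $(\Theta_p\star Bf)\e$, by (\ref{E:K}) and associativity. The second identity reads
\[
 -B(\tilde\Theta_pf)=B(\p_pf)+Bf\star\Theta_p .
\]
This follows from (\ref{E:dual}) on applying $B$ to the second equation in (\ref{E:pot}). \qed

\medskip
It follows from (\ref{E:left}) and (\ref{E:Y}) that the left action on principal parts is
\begin{equation}\label{E:gr}
 f\mapsto f,\qquad \eta^k\mapsto-\nu\frac{\p}{\p\zeta_k},\qquad
 \bar\eta^l\mapsto-g^{\bar lk}\zeta_k-\nu\frac{\p}{\p\bar\zeta_l}.
\end{equation}
The same formulas show that $\P$ preserves $\J[[\nu]]$.

Let $\K^{j,n}\subset\K$ consist of the elements of degree at most $j$ in $\zeta$ and at most $n$ in $\bar\zeta$, where $j$ or $n$ may be infinite. Since $\K^{j,\infty}$ is defined by the equations $\eta^\alpha*A=0$, $|\alpha|=j+1$, it is a right ideal for both $*$ and $\bullet$. Similarly, $\K^{\infty,n}$ is a left ideal. We will use the global symbols $\ell_i=(\p_kf_i)*\eta^k$. The equations $\ell_i*A=0$ define $\K^{0,\infty}$, and the equations $A*\bar\ell_i=0$ define $\K^{\infty,0}$.

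\begin{theorem}\label{T:unique}
Every $\mathbb C((\nu))$-bilinear operation $\diamond$ on $\K$ satisfying the identities (\ref{E:comp}) equals $c\,\bullet$ for some $c\in\mathbb C((\nu))$.
\end{theorem}

{\it Proof.} Every $A\in\K^{\infty,0}$ can be written in each of the forms
\begin{equation}\label{E:div}
 A=F*\e,\qquad A=u\e+\sum_i\bar\ell_i*A_i,
\end{equation}
with $F\in C^\infty(TM)((\nu))$, $u\in C^\infty(M)((\nu))$, and $A_i\in\K^{\infty,0}$. Indeed, (\ref{E:gr}) solves both equations for principal parts. Successive approximation does not increase the order of the pole in $\nu$, and Borel's lemma turns the resulting Taylor series into a function $F$. The conjugate statements hold for $\K^{0,\infty}$.

The element $\e\diamond\e$ is annihilated by the $\ell_i$ from the left and by the $\bar\ell_i$ from the right. Hence it equals $c\e$ for a formal function $c$ on $M$. Writing $u\e=\e*F$, we get
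\[
 \e\diamond(u\e)=(c\e)*F=(c\e)\bullet(\e*F)=(c\star u)\e.
\]
For $A=f*\e$, multiplying (\ref{E:div}) by $\e$ from the left with respect to $\bullet$ shows that $u=Bf$. Therefore $\e\diamond(f*\e)=(c\star Bf)\e$. Symmetrically, $(\e*f)\diamond\e=(Bf\star c)\e$. These two elements are equal, so $c$ is central for $\star$ and thus constant. Subtracting $c\,\bullet$, we may assume that $\diamond$ vanishes on pairs of factorizable elements.

We finish with the argument used for Peetre's theorem on local operators. If $A$ vanishes over an open set $U$, so does $A\diamond A'$, because $\chi*A=0$ for $\chi\in C_0^\infty(U)$. Fix a factorizable $A'$, and let $\lambda(A)$ be the coefficient of one monomial $\nu^r\zeta^\alpha\bar\zeta^\beta$ in $A\diamond A'$ over a chart. Suppose that $\lambda(A)(x_0)\ne0$ for some $A\in\J[[\nu]]$. There are $A_j\in\J[[\nu]]$ of weight at least $j$ with $\lambda(A_j)=\lambda(A)$. Choose distinct points $x_j\to x_0$ and cutoff functions $\chi_j$ with disjoint supports, equal to one near $x_j$. The series $\sum_jj\chi_jA_j$ defines an element of $\J[[\nu]]$. Its image under $\lambda$ takes the value $j\lambda(A)(x_j)$ at $x_j$, which is impossible for a smooth function. So $A\diamond A'=0$ for all $A$. The same argument in the second variable gives $\diamond=0$. \qed

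\section{Idempotents and Toeplitz elements}\label{S:idemp}

Over a chart $U$, the graded algebra associated with the weight is $\gr\K=C^\infty(U)[\zeta,\bar\zeta,\nu^{\pm1}]$. Its product is $C^\infty(U)$-bilinear by (\ref{E:comp}) and (\ref{E:gr}). Let $\F=C^\infty(U)[\bar\eta,\nu^{\pm1}]$ be the Fock module, on which $\eta^k$ acts as $\nu g^{\bar lk}\p/\p\bar\eta^l$. Let $\F_n$ consist of the polynomials of degree at most $n$ in $\bar\eta$, and let $\pi_n:\F\to\F_n$ be the truncation.

\begin{lemma}\label{L:fock}
The algebra $\gr\K$ acts faithfully on $\F$, compatibly with the actions of $\eta$ and $\bar\eta$. The subspace $\gr\K^{j,n}$ corresponds to the $C^\infty(U)[\nu^{\pm1}]$-linear operators $A=\pi_jA\pi_n$, and $\pi_n$ corresponds to
\[
 u_n=\mathsf L_n^{(m)}\big(-g^{\bar lk}\zeta_k\bar\zeta_l/\nu\big),
\]
where $\mathsf L_n^{(m)}$ is the generalized Laguerre polynomial.
\end{lemma}

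{\it Proof.} By (\ref{E:gr}) and its conjugate, the elements $e_{\alpha\beta}=\bar\eta^\alpha*1*\eta^\beta$ of $\gr\K$ with $|\alpha|\le j$, $|\beta|\le n$ form a basis of $\gr\K^{j,n}$. In $\gr\K$ we have $1\bullet1=1$ and $\eta^k*1=1*\bar\eta^l=0$, and the commutator of $\eta^k$ and $\bar\eta^l$ acts as $\nu g^{\bar lk}$. By (\ref{E:comp}), the $e_{\alpha\beta}$ therefore multiply like the operators $v\mapsto\bar\eta^\alpha\,(\eta^\beta v)|_{\bar\eta=0}$ on $\F$. This gives all the claims but the last.

At a point where $(g^{\bar lk})$ is diagonal with entries $\kappa_k$, the projector onto the monomial $\bar\eta^\alpha$ is
\[
 \frac{e_{\alpha\alpha}}{\alpha!\,(\nu\kappa)^\alpha}=\prod_k\mathsf L^{(0)}_{\alpha_k}(-\kappa_k\zeta_k\bar\zeta_k/\nu).
\]
The generating function $\sum_n\mathsf L_n^{(a)}(t)s^n=(1-s)^{-a-1}e^{-ts/(1-s)}$ shows that the sum over $|\alpha|\le n$ is $u_n$. \qed

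\medskip
Let $\P^{n,n}\subset\P$ be the space of symbols of degree at most $n$ in each of $\eta$ and $\bar\eta$.

\begin{theorem}\label{T:idemp}
Let $M$ be pseudo-K\"ahler and $n\ge0$.

{\rm(a)} The algebra $(\K^{n,n},\bullet)$ has a unity $\e_n$. It is real, has principal part $u_n$, and is a left unity on $\K^{n,\infty}$ and a right unity on $\K^{\infty,n}$. Its construction commutes with restriction to open sets, and $\e_0=\e$.

{\rm(b)} The mapping
\[
 P\mapsto{\bf T}_{n,P}=\e_n\bullet(P*\e_n)
\]
is a bijection of $\P^{n,n}((\nu))$ onto $\K^{n,n}$.

{\rm(c)} Over a chart, $\K^{n,n}$ is isomorphic to the algebra of matrices of size $\binom{m+n}{n}$ over the Berezin-Toeplitz star algebra.
\end{theorem}

{\it Proof.} For finite $j,n$ the spaces $\K^{j,n}$ and $\P^{n,n}((\nu))$ are complete with respect to the weight. So a filtered mapping between such spaces is bijective if it is bijective on principal parts.

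(a) The element $u_n\in\K^{n,n}$ is globally defined. By Lemma \ref{L:fock}, the mapping $A\mapsto u_n\bullet A$ preserves the principal parts of the elements of $\K^{n,\infty}$. It is thus injective on $\K^{n,\infty}$ and bijective on $\K^{n,n}$. Define $\e_n\in\K^{n,n}$ by the local equation $u_n\bullet\e_n=u_n$. For $A\in\K^{n,\infty}$ we have $u_n\bullet(\e_n\bullet A-A)=0$, whence $\e_n\bullet A=A$. By conjugation, $\bar\e_n$ is a right unity on $\K^{\infty,n}$. Finally, $\e_n=\e_n\bullet\bar\e_n=\bar\e_n$, and $\e_0=\e$ by (\ref{E:K}).

(b) In each weight, the mapping of principal parts is a morphism of vector bundles of equal rank. It sends a symbol to the compression to $\F_n$ of the corresponding operator on $\F$. At a point, write a nonzero such operator as $\sum c_{\alpha\beta}\bar\eta^\beta\eta^\alpha$; reordering preserves the bounds $|\alpha|,|\beta|\le n$. Take $\alpha$ of minimal length among those which occur. In coordinates which diagonalize the metric at that point, the operator sends $\bar\eta^\alpha$ to a nonzero multiple of $\sum_\beta c_{\alpha\beta}\bar\eta^\beta\in\F_n$. So the morphism is injective on the fibres, and hence bijective.

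(c) By Lemma \ref{L:fock}, every element of $\K^{n,j}$ with $j$ finite is uniquely of the form $\sum_{|\alpha|\le n}\zeta^\alpha\bullet A_\alpha$ with $A_\alpha\in\K^{0,j}$. Write $\e_n=\sum\zeta^\alpha\bullet b_\alpha$ in this way. Uniqueness and the equality $\e_n\bullet\zeta^\beta=\zeta^\beta\bullet\e$ give $b_\alpha\bullet\zeta^\beta=\delta_{\alpha\beta}\e$. Therefore $A\mapsto(b_\alpha\bullet A\bullet\zeta^\beta)$ is an isomorphism onto the matrices over $\K^{0,0}$. It remains to apply (\ref{E:K}). \qed

\section{A realization of the model by operators}\label{S:real}

We now consider families $A=(A_N)$ of operators on the sections of $L^{\otimes N}$. A {\it localization} of $A$ is $\chi A\chi'$, where $\chi,\chi'$ are compactly supported in charts. Using unitary frames of $L$, we regard it as a family of operators on $\mathbb R^{2m}$. Call $A$ {\it tempered} if it is properly supported uniformly in $N$ and, for each localization, there is $d$ such that all its Sobolev norms $H^{s+d}\to H^s$ grow at most polynomially in $N$. Call a tempered family {\it negligible} if each localization is $O(h^\infty)$ in some norm $H^s\to H^t$.

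By interpolation, the localizations of a negligible family are $O(h^\infty)$ in all the norms $H^{s+d+1}\to H^s$. Hence the negligible families form an ideal. We denote the quotient algebra by $\mathfrak T$ and equality in it by $\equiv$. If all derivatives of the kernel grow locally at most polynomially, then $d$ is arbitrary. In this case negligibility means that the kernel is $O(h^\infty)$ in $C^\infty(M\times M)$.

Let $\Sy^d$ be the standard class of symbols of order $d$ on the vector bundle $TM$, with estimates locally uniform on $M$. Put $\Sy=\bigcup_d\Sy^d((\nu))$. This space contains $\P[\nu^{\pm1}]$, and every formal function on $TM$ agrees near $Z$ with one of its elements. The following lemma is proved in the Appendix.

\begin{lemma}\label{L:pdo}
We have $\Sy^d*\Sy^{d'}\subset\Sy^{d+d'}[[\nu]]$. There is an injective homomorphism $\Op:(\Sy,*)\to\mathfrak T$ with $\Op(\nu)=h$ and $\Op(P)=\hat P$ for $P\in\P$. For $F\in\Sy^d[[\nu]]$ and $d\ge0$, it has a representative whose localizations are uniformly bounded from $L^2$ to $H^{-d}$.
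\end{lemma}

Suppose that $M$ is K\"ahler. Choose a section $E$ of $L\boxtimes\bar L$ near the diagonal with $[E]=e^\Phi$ and $E(y,x)=\overline{E(x,y)}$. By positivity, on a sufficiently small proper neighborhood of the diagonal we have locally
\begin{equation}\label{E:gauss}
 0<|E(x,y)|\le e^{-\gamma|x-y|^2},\qquad\gamma>0.
\end{equation}
Given $A=\sum\nu^r[a_r]\in\K$, choose an amplitude $a\sim\sum h^ra_r$ supported in that neighborhood. Let $\Op(A)$ be the family with kernels
\begin{equation}\label{E:kernel}
 (2\pi h)^{-m}a(x,y,h)E(x,y)^N.
\end{equation}

\begin{lemma}\label{L:op}
The mapping $\Op:\K\to\mathfrak T$ is well defined and injective, and $\tilde\sigma(\Op(A))$ has the asymptotic expansion $A$. If $A$ has weight at least $w$, the localizations of $\Op(A)$ are $O(h^{w/2})$ on $L^2$. For $F\in\Sy$,
\[
 \Op(F)\Op(A)\equiv\Op(F*A),\qquad \Op(A)\Op(F)\equiv\Op(A*F).
\]
\end{lemma}

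{\it Proof.} By (\ref{E:gauss}), $|x-y|^j|E|^N\le Ch^{j/2}e^{-\gamma N|x-y|^2/2}$. Schur's test gives the norm estimate. It also shows that changing $a_r$ or $E$ by a function flat on the diagonal has a negligible effect. By (\ref{E:sigma}), $\tilde\sigma(\Op(A))=[a]\sim A$. A kernel which is $O(h^\infty)$ in $C^\infty$ has a symbol with zero expansion, so $\Op$ is injective.

Differential operators preserve the form (\ref{E:kernel}). So for $F\in\P[\nu^{\pm1}]$ the last two identities follow from (\ref{E:bimod}). Let $F\in\Sy^d[[\nu]]$ with $d\ge0$. Modulo $\nu$, the symbols $\ell_i,\bar\ell_i$ span the linear functions on each fibre. Hadamard's lemma therefore gives
\[
 F=f+\nu G+\sum_i\big(G_i*\ell_i+G_i'*\bar\ell_i\big)
\]
with $f\in C^\infty(M)$, $G_i,G_i'\in\Sy^{d-1}$, and $G\in\Sy^d[[\nu]]$. Iterating $j$ times, we obtain a finite sum $F=P+\sum G_\mu*P_\mu$. Here $P\in\P[\nu]$, $G_\mu\in\Sy^d[[\nu]]$, and each $P_\mu$ is a product of $j$ factors taken from $\nu,\ell_i,\bar\ell_i$. Then
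\[
 \Op(F)\Op(A)-\Op(F*A)\equiv\sum_\mu\big(\Op(G_\mu)\Op(P_\mu*A)-\Op(G_\mu*P_\mu*A)\big).
\]
By Lemmas \ref{L:weight} and \ref{L:pdo}, the right-hand side is locally $O(h^{(w+j)/2})$ from $L^2$ to $H^{-d}$. Since $j$ is arbitrary, the left-hand side is negligible. The other identity is proved in the same way. \qed

\medskip
By Lemma \ref{L:comp}, the products $*$ and $\bullet$ make $\Sy\oplus\K$ an associative algebra.

\begin{theorem}\label{T:real}
Let $M$ be a connected pseudo-K\"ahler manifold with a quantum line bundle. If the metric is positive definite, then
\[
 \Op:\Sy\oplus\K\to\mathfrak T
\]
is an injective homomorphism of algebras. Otherwise the mapping $\nu^rP\mapsto h^r\hat P$ has no extension to an injective homomorphism $\P[\nu]\oplus\K\to\mathfrak T$.
\end{theorem}

{\it Proof.} Let the metric be positive definite. The kernels (\ref{E:kernel}) are closed under composition modulo negligible ones \cite{Ch1}. This is a local consequence of the stationary phase theorem with complex phase \cite{MS}. Indeed, by (\ref{E:gauss}) the composition integral over $u$ is negligible away from $x=u=y$. Its phase $\Phi(x,\bar u)+\Phi(u,\bar y)-\Phi(u)$ has the nondegenerate almost analytic critical point $(u,\bar u)=(x,\bar y)$, with critical value $\Phi(x,\bar y)$ modulo flat functions. Thus
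\[
 \Op(A)\Op(A')\equiv\Op(A\diamond A')
\]
for a $\mathbb C((\nu))$-bilinear operation $\diamond$ on $\K$. By Lemma \ref{L:op} it satisfies (\ref{E:comp}) for $F\in\Sy$. It then does so for all $F$, since only the germ of $F$ along $Z$ matters. Theorem \ref{T:unique} gives $\diamond=c\,\bullet$.

To find $c$ we differentiate with respect to $\nu$, as is done for formal oscillatory integrals in \cite{FOI}. Restrict the kernels in $\Op(\e)f\Op(\e)\equiv\Op(cB(f)\e)$ to the diagonal. We see that $c\,Bf(x)$ is the Laplace expansion at $y=x$ of
\[
 \pi^{-m}\int\exp\big(\Theta(x,\bar y)+\Theta(y,\bar x)-\Theta(x)+\tilde\Theta(y)\big)f(y)\,d\lambda(y).
\]
The leading term gives $c=1+O(\nu)$. Laplace expansions may be differentiated termwise in the parameter. Take $f=1$ and denote $d/d\nu$ by a dot. As functions of $y$, $\dot\Theta(x,\bar y)$ and $\dot\Theta(y,\bar x)$ have antiholomorphic and holomorphic Taylor series at $x$, which $B$ fixes. Therefore
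\[
 \dot c=c\,\big(\dot\Theta+B\dot{\tilde\Theta}\big)(x)=0
\]
by (\ref{E:dual}). Hence $c=1$, and $\Op$ is a homomorphism.

If $\Op(F)+\Op(A)\equiv0$ and $\chi\in C_0^\infty(TM\setminus Z)$, then $\chi*A=0$, and so $\chi*F=0$. This forces $F=0$, and then $A=0$.

Now let the metric fail to be positive definite. On some chart $U$ we have $\Phi_{1\bar1}\le-1$. For $s\in C_0^\infty(U)$, integration by parts with the measure $e^{-N\Phi}d\lambda$ gives
\[
 \|\p_{\bar1}s\|^2=\|(\p_1-N\Phi_1)s\|^2-N\int\Phi_{1\bar1}|s|^2e^{-N\Phi}d\lambda\ge N\|s\|^2.
\]
Take $0\ne f\in C_0^\infty(U)$ and $\chi\in C_0^\infty(U)$ equal to one near its support. We have $f\e=\chi*(f\e)*\chi$ and $\eta^k*(f\e)=0$. Under any homomorphic extension, $f\e$ is therefore represented by a family $A$ compactly supported in $U\times U$ with $\p_{\bar1}A\equiv0$. The inequality shows that $A\equiv0$. \qed

\section{Projectors onto nearly holomorphic sections}

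Let $M$ be K\"ahler. Since $\e_n$ is real, $\Op(\e_n)$ has a formally self-adjoint representative, which we denote by $\Pi_n'$. In this section $\|\cdot\|$ is the $L^2$ norm over $M$ or the corresponding operator norm. On a relatively compact chart, in a unitary frame,
\begin{equation}\label{E:ell}
 \|s\|_{H^j(U)}\le C_jN^j\|s\|\qquad(s\in\H_n).
\end{equation}
This is the interior elliptic estimate for the system $h^{n+1}D^\alpha s=0$, $|\alpha|=n+1$, on balls of radius $h$. After rescaling to unit balls, the system is uniformly elliptic with uniformly smooth coefficients.

\begin{lemma}\label{L:repr}
For $\chi\in C_0^\infty(M)$ we have $\|\chi(1-\Pi_n')\Pi_n\|=O(h^\infty)$.
\end{lemma}

{\it Proof.} We use the local reproducing formula of \cite[Section 2]{BBS} in the following form. Each point has neighborhoods $U'\Subset U\Subset M$ and a family $R\equiv\Op(b)$ compactly supported in $U\times U$, with $b$ independent of $\zeta,\bar\zeta$ over $U'$, such that
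\[
 \|Ru-u\|_{L^2(U')}=O(h^\infty)\|u\|_{L^2(U)}
\]
for holomorphic sections $u$ over $U$.

We may assume that $\chi$ is supported in $U'$. Take $\chi'\in C_0^\infty(U')$ equal to one near the support of $\chi$, and put
\[
 Q=\chi'\sum_{|\alpha|\le n}(\p\Phi)^\alpha R\,\tau_\alpha .
\]
For $s\in\H_n$ the sections $\tau_\alpha s$ are holomorphic. So (\ref{E:tau}) and (\ref{E:ell}) give $\|(Q-\chi')\Pi_n\|=O(h^\infty)$. By Lemma \ref{L:op}, $Q\equiv\Op(q)$ for some $q\in\K$. Since $S(\p\Phi)=\p\Phi+\zeta$, the element $q$ has degree at most $n$ in $\zeta$ near the support of $\chi$. Theorems \ref{T:idemp} and \ref{T:real} now give $\chi(1-\Pi_n')Q\equiv0$. Also $\chi(1-\Pi_n')(1-\chi')\equiv0$ by (\ref{E:gauss}). The lemma follows from $1=Q+(\chi'-Q)+(1-\chi')$. \qed

\begin{lemma}\label{L:hor}
Suppose that $M$ is complete and has bounded curvature. For $n=0$ a lower bound on the Ricci curvature may replace the curvature bound. Then $\|(1-\Pi_n)\Pi_n'\chi\|=O(h^\infty)$ for $\chi\in C_0^\infty(M)$.
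\end{lemma}

{\it Proof.} Under a change of coordinates and frame, $\p\Phi$ undergoes an affine substitution with holomorphic coefficients. Let $t$ transform in the same way. The polynomials of degree at most $n$ in $t$ then form a holomorphic vector bundle $\N_n$, and $\tau s$ is a global section of $L^{\otimes N}\otimes\N_n$. Evaluation at $t=\p\Phi$ is a left inverse of $\tau$. It takes holomorphic sections to nearly holomorphic ones of degree at most $n$.

Expansion in powers of $t-\p\Phi$ identifies $\N_n$ smoothly with $\bigoplus_{j\le n}\operatorname{Sym}^jT^{1,0}M$, and we give it the metric of this sum. Its $\bar\p$-operator differs from that of the sum by the parallel tensor $-g_{k\bar l}\,d\bar z^l\,\p/\p t_k$. Hence its Chern curvature is bounded. For large $N$ the bundle $L^{\otimes N}\otimes\N_n\otimes\det T^{1,0}M$ is thus uniformly Nakano positive. For $n=0$ this needs only the Ricci bound.

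By the $L^2$ existence theorem on complete K\"ahler manifolds \cite{Dem}, for every compactly supported smooth $s$ there is a solution of $\bar\p u=\bar\p\tau s$ with $\|u\|\le C\|\bar\p\tau s\|$, where $C$ does not depend on $N$. Evaluating $\tau s-u$ at $t=\p\Phi$ gives an element of $\H_n$, so
\[
 \|(1-\Pi_n)s\|\le C\|\bar\p\tau s\|.
\]
By (\ref{E:tau}), $\bar\p\tau s$ involves only the derivatives $D^\alpha s$ with $|\alpha|=n+1$. Since $\eta^\alpha*\e_n=0$ for these $\alpha$, we have $\|\bar\p\tau\Pi_n'\chi\|=O(h^\infty)$. \qed

\medskip
Let $\P_c\subset\P$ consist of the symbols supported over compact subsets of $M$. For $P\in\P_c$ define the Toeplitz operator $T^{(N)}_{n,P}=\Pi_n\hat P\Pi_n$.

\begin{theorem}\label{T:proj}
Under the assumptions of Lemma \ref{L:hor}, in particular on every compact K\"ahler manifold with a quantum line bundle, the kernels of
\[
 \Pi_n-\Op(\e_n)\qquad\mbox{and}\qquad T^{(N)}_{n,P}-\Op({\bf T}_{n,P}),\quad P\in\P_c,
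\]
are $O(h^\infty)$ in $C^\infty(M\times M)$. With a compactly supported representative of $\Op({\bf T}_{n,P})$, the second difference is also $O(h^\infty)$ in norm. Consequently, the exact symbols have the full asymptotic expansions
\[
 \tilde\sigma(\Pi_n)\sim\e_n,\qquad \tilde\sigma\big(T^{(N)}_{n,P}\big)\sim{\bf T}_{n,P}.
\]
\end{theorem}

{\it Proof.} Put $R=\Pi_n-\Pi_n'$. We have
\[
 \chi R=\chi(1-\Pi_n')\Pi_n-\chi\Pi_n'(1-\Pi_n),
\]
so $\|\chi R\|=O(h^\infty)$ by Lemmas \ref{L:repr} and \ref{L:hor}. If $\chi$ is real and equal to one near the support of $P$ in $M$, then
\[
 \Pi_n\hat P\Pi_n-\Pi_n'\hat P\Pi_n'=(R\chi)(\hat P\Pi_n)+(\Pi_n'\hat P)(\chi R).
\]
This is $O(h^\infty)$ in norm by (\ref{E:ell}). Moreover, $\Pi_n'\hat P\Pi_n'\equiv\Op({\bf T}_{n,P})$ by Theorem \ref{T:real}. Estimate (\ref{E:ell}) and its adjoint show that all derivatives of the kernels of $\Pi_n=\Pi_n\Pi_n$ and $\Pi_n\hat P\Pi_n$ grow locally at most polynomially. Interpolation now gives the estimates in $C^\infty$. The last statement follows from Lemma \ref{L:op}. \qed

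\medskip
By Theorem \ref{T:idemp}(b), the formula ${\bf T}_{n,P}\bullet{\bf T}_{n,Q}={\bf T}_{n,P\star_nQ}$ defines a local associative product on $\P^{n,n}((\nu))$, with $\star_0=\star'$. Write $P\star_nQ=\sum_r\nu^rC_{n,r}(P,Q)$.

\begin{corollary}
Under the same assumptions, the reproducing kernel of $\H_n$ has a full expansion $(2\pi h)^{-m}E^N\sum_{r\ge-n}h^ra_r$ with $\sum\nu^r[a_r]=\e_n$, and
\[
 \rho_{\Pi_n}=(2\pi h)^{-m}\left(\binom{m+n}{n}+O(h)\right)
\]
locally uniformly. For $P,Q\in\P^{n,n}\cap\P_c$ and every $j\ge0$,
\[
 \Big\|T^{(N)}_{n,P}T^{(N)}_{n,Q}-\sum_{-n\le r<j}h^r\,T^{(N)}_{n,C_{n,r}(P,Q)}\Big\|=O(h^j).
\]
\end{corollary}

{\it Proof.} An element of $\K^{n,n}$ or $\P^{n,n}((\nu))$ of nonnegative weight has a pole of order at most $n$ in $\nu$. This applies to $\e_n$ and to $P\star_nQ$. The formula for the density follows from $\mathsf L_n^{(m)}(0)=\binom{m+n}{n}$. By Theorems \ref{T:real} and \ref{T:proj}, the operator in the last formula differs by $O(h^\infty)$ in norm from $\Op$ of the element $\sum_{r\ge j}\nu^r{\bf T}_{n,C_{n,r}(P,Q)}$. This element has compact support and weight at least $2j$, so Lemma \ref{L:op} applies. \qed

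\medskip
{\it Remark.} Completeness cannot be omitted from Theorem \ref{T:proj}. Let $M$ be the connected double cover of $\mathbb C^2\setminus\mathbb R^2$ with $\Phi=|z|^2$, so that $\e=1$. By Bochner's tube theorem, the holomorphic functions which are even under the deck transformation come from entire functions. If $u\ne0$ were odd, then $u^2$ would be entire with an even divisor. It would have an entire square root, and $u$ would be even. Thus $\H_0$ is the Fock space with its scalar product doubled, and $\tilde\sigma(\Pi_0)=1/2$ for every $N$. We have not determined how far the curvature bound can be weakened, and our estimates are for fixed $n$.

\section{Appendix}

We prove Lemma \ref{L:pdo} using the standard semiclassical calculus \cite{Zw}; for its version on powers of a line bundle see \cite{Ch0}. In a chart with a unitary frame,
\[
 \hat\eta^k=-hD^k-\tfrac12D^k\Phi,\qquad \hat{\bar\eta}^l=h\bar D^l-\tfrac12\bar D^l\Phi .
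\]
Identify $T^*U$, with real fibre coordinates $\theta$, and $TU$ by the fibrewise affine mapping $\eta^k=-i\theta(D^k)-\frac12D^k\Phi$. For $P=u(\eta)fv(\bar\eta)$, the left semiclassical symbol of $\hat P$ is
\[
 WP=e^{-ix\cdot\theta/h}\hat Pe^{ix\cdot\theta/h}=u(\eta-hD)\,f\,v(\bar\eta+h\bar D)\,1,
\]
where the derivatives are taken at fixed $\theta$. For a function $b$ and a vector field $Y$ there is a formal identity
\[
 e^{b+hY}=\exp\Big(\sum_{j\ge0}\frac{h^jY^jb}{(j+1)!}\Big)e^{hY}.
\]
Applying it twice to the generating functions $u=e^{s\cdot\eta}$ and $v=e^{t\cdot\bar\eta}$, we get
\[
 W\big(e^{s\cdot\eta}fe^{t\cdot\bar\eta}\big)=e^{s\cdot\eta+t\cdot\bar\eta}\exp\Big(\sum_{j\ge1}h^jc_j\Big)e^{-hs\cdot D}f,
\]
where $c_j$ is affine in $(\eta,\bar\eta)$ and homogeneous of degree $j+1$ in $(s,t)$. Hence $W=1+\sum_{r\ge1}h^rW_r$ with differential operators $W_r$. In each term of $W_r$, the fibrewise degree of the coefficient does not exceed the number of fibre derivatives. So $W$, with $h$ replaced by $\nu$, is an automorphism of the space $\Sy^d[[\nu]]$ over $U$.

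Let $\#$ be the formal composition law of left symbols. The identity $W(F*G)=WF\#WG$ holds for fibrewise polynomials. In each order in $\nu$ it is an identity between bidifferential operators, so it holds for all $F,G$. This proves the first claim of the lemma. The law by which left symbols change with the chart and the unitary frame is also a formal differential operator. For the same reason, the local symbols $WF$ obey it.

Asymptotic summation and a partition of unity now give a uniformly properly supported semiclassical pseudodifferential operator $\Op(F)$ with the local symbols $WF$. It is unique modulo negligible families, and $\Op$ is a homomorphism. Applying $\Op(F)$ to $\chi e^{ix\cdot\theta/h}$ recovers $WF$, which proves injectivity. Finally, a localized operator of order $d\ge0$ is uniformly bounded from $L^2$ to the semiclassical Sobolev space of order $-d$, whose norm dominates that of $H^{-d}$. \qed

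\end{document}
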